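\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Bounding the number of spanning trees in a graph of odd edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a lower bound on the number of spanning trees of a $k$-edge-connected multigraph in terms of its degree sequence. We use it to show that for every odd $k\ge 13$ the minimum over $n$-vertex multigraphs has order $n\bigl(\frac{k+1}{2}\bigr)^n$, which settles for these $k$ a problem left open by Ok and Thomassen~\cite{OT}. We also improve their bounds for $k=5,7,9,11$.
\end{abstract}

\section{Introduction}

How few spanning trees can a $k$-edge-connected graph on $n$ vertices have? We allow parallel edges, write $\tau(G)$ for the number of spanning trees of $G$, and denote the minimum by $\tau_k(n)$. Ok and Thomassen~\cite{OT} proved that $\tau_k(n)\ge n(k/2)^{n-1}$. For even $k$ this is attained by the cycle in which every edge has multiplicity $k/2$. For odd $k$ there is no such cycle, and they left open the exponential growth rate of $\tau_k(n)$, which lies between $k/2$ and $(k+1)/2$. Our main result determines the growth rate, and indeed the order of magnitude, for all odd $k\ge 13$.

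\begin{theorem}\label{thm-main}
For every odd $k\ge 13$ there exists $\varepsilon_k>0$ such that for all $n\ge 2$,
$$\max\{1,\varepsilon_k n\}\cdot\Bigl(\frac{k+1}{2}\Bigr)^{n-1}\le \tau_k(n)\le n\Bigl(\frac{k+1}{2}\Bigr)^{n-1}.$$
\end{theorem}

The upper bound is just $\tau_{k+1}(n)$. Thus, up to a constant factor, edge-connectivity $k$ forces as many spanning trees as edge-connectivity $k+1$.

To our knowledge, the growth rate was not previously known for any odd $k\ge 3$. Ok and Thomassen showed that it is strictly larger than $k/2$, by a margin that tends to zero as $k$ grows. For $k=3$ they placed it between $1.77$ and $\sqrt{2+\sqrt3}\approx 1.93$, so Theorem~\ref{thm-main} does not extend to this case. For $k=5$ they proved that it exceeds $2.75$, and found no example with growth rate below $3$. Their examples suggest the following.

\begin{conjecture}\label{conj-small}
Theorem~\ref{thm-main} also holds for $k\in\{5,7,9,11\}$.
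\end{conjecture}

We have not been able to prove this, but we can narrow the gap.

\begin{theorem}\label{thm-all}
For every odd $k\ge 5$ we have $\tau_k(n)\ge\bigl(\frac{k+1}{2}\,e^{-0.32/(k-1)}\bigr)^{n-1}$.
\end{theorem}

For $k=5,7,9,11$, the base in Theorem~\ref{thm-all} exceeds $2.769$, $3.79$, $4.80$ and $5.81$, respectively.

Ok and Thomassen also noticed that all their $k$-regular $k$-edge-connected examples, for odd $k\ge5$, have exponentially more spanning trees than the best $(k+1)$-regular $(k+1)$-edge-connected graph. The next theorem shows that this is unavoidable when $k\ge 13$.

\begin{theorem}\label{thm-mult}
For every odd $k\ge 13$ there exists $\eta_k>0$ with the following property. If $G$ is a $k$-edge-connected graph on $n$ vertices and no two vertices are joined by more than $(k-1)/2$ edges, then $\tau(G)\ge\bigl(\frac{k+1}{2}+\eta_k\bigr)^{n-1}$.
\end{theorem}

The condition on multiplicities holds in every $k$-regular $k$-edge-connected graph with at least three vertices, since two vertices violating it would be separated from the rest by fewer than $k$ edges. The related problem for regular graphs that are only assumed to be connected has been studied in~\cite{Alon,Kos,PSY,SY}.

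Theorems~\ref{thm-main} and~\ref{thm-mult} both come from a bound in terms of the degree sequence (Theorem~\ref{thm-deg}). We take this idea from Dvo\v{r}\'ak, Morrison, Noel, Norin and Postle~\cite{DMNNP}. They bounded the number of paths in a graph by a product of weights depending on the degrees, chosen so that induction reduces the problem to an inequality about one vertex and its neighbors. In our setting the inductive step is the contraction of an edge. With equal weights, this gives only the growth rate $k/2$. However, contraction tends to create vertices of large degree, and giving these vertices larger weights recovers the loss.

Section~\ref{sec-main} sets up the method on the simpler Theorem~\ref{thm-all}, states Theorem~\ref{thm-deg}, and derives Theorems~\ref{thm-main} and~\ref{thm-mult} from it. We prove Theorem~\ref{thm-deg} in Section~\ref{sec-proof}. The calculations, all of which can be checked by hand, are collected in Section~\ref{sec-post}.

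\section{Main Results}\label{sec-main}

Throughout, $k\ge 5$ is odd, and
$$a=\frac{k-1}{2},\qquad q=\frac{k+1}{2}=a+1.$$
Graphs have no loops, and the one-vertex graph counts as $k$-edge-connected. We write $w(uv)$ for the number of edges joining $u$ and $v$, and $d(X)$ for the number of edges leaving a set $X$ of vertices. The graph $G/X$ is obtained by identifying the vertices of $X$ and deleting the resulting loops. This preserves $k$-edge-connectivity and the degrees of the vertices outside $X$. Let $\sigma(X)=\tau(G)/\tau(G/X)$.

We use some standard facts about electrical networks; see~\cite[Chapters 2 and 4]{LP}. The effective resistance between $u$ and $v$ is $R(u,v)=1/\sigma(\{u,v\})$. For an edge $e$ with ends $u$ and $v$, the number $R(e)=R(u,v)$ is the probability that $e$ lies in a uniformly random spanning tree. Consequently, in a connected $n$-vertex graph,
\begin{equation}\label{eq-foster}
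w(uv)R(u,v)\le 1\qquad\text{and}\qquad\sum_{e\in E(G)}R(e)=n-1,
\end{equation}
the latter being Foster's theorem~\cite{Foster}. The expected degree of $v$ in the random tree is $\rho(v)=\sum_u w(uv)R(u,v)$. Finally, by Rayleigh's monotonicity principle, identifying vertices does not increase any effective resistance.

\subsection{A bound for all odd $k\ge5$}

Let $h$ be a positive non-decreasing function on the non-negative integers with $h(0)=h(k)$. A \emph{smallest counterexample for $h$} is a $k$-edge-connected graph $G$ that has as few vertices as possible subject to
$$\tau(G)<\frac{1}{h(k)}\prod_{v\in V(G)}h(\deg v).$$
Such a graph has at least two vertices, and so its minimum degree is at least $k$. Since $G/X$ is not a counterexample when $|X|\ge2$, we have
\begin{equation}\label{eq-min}
\sigma(X)<\frac{1}{h(d(X))}\prod_{v\in X}h(\deg v)\qquad\text{whenever }|X|\ge 2.
\end{equation}
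Call a vertex \emph{small} if its degree is $k$, and \emph{large} if its degree is at least $k+1=2q$. For a small vertex $v$ and a neighbor $u$ of $v$, let
$$\chi(v,u)=\begin{cases}qR(u,v)&\text{if $u$ is small,}\\ 2qR(u,v)-2q/\deg u&\text{if $u$ is large.}\end{cases}$$
The \emph{charge} of $v$ is $\ch(v)=\sum_u w(uv)\chi(v,u)$. Both of our weight functions will satisfy
\begin{equation}\label{eq-cond}
\frac{h(d)h(d')}{h(d'-\delta)}\le\frac{d+\delta}{2}\qquad\text{for all $d\ge 2q$ and $d'\ge\delta\ge0$.}
\end{equation}
This condition lets us concentrate on the small vertices.

\begin{lemma}\label{lem-large}
Suppose that $h$ satisfies \eqref{eq-cond}, and let $G$ be a smallest counterexample for $h$. If $u$ is large and $v$ is a neighbor of $u$, then $w(uv)\le\frac12\deg u$ and $R(u,v)>2/\deg u$. Moreover, some small vertex has charge less than $2q$.
\end{lemma}
\begin{proof}
Let $d=\deg u$, $d'=\deg v$ and $\delta=2w(uv)-d$, so that $d(\{u,v\})=d'-\delta$. If $\delta>0$, then \eqref{eq-min} and \eqref{eq-cond} give $1/R(u,v)<w(uv)$, contrary to \eqref{eq-foster}. Hence $\delta\le0$, and \eqref{eq-min} gives $1/R(u,v)<h(d)$. By \eqref{eq-cond}, we have $h(d)\le d/2$.

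Now let each edge send $2q/\deg u$ to each large end $u$, and $\chi(v,u)$ to each small end $v$, where $u$ is the other end. An edge $e$ with a small end sends exactly $2qR(e)$ in total, and by the previous paragraph any other edge $e$ sends less than $2qR(e)$. By \eqref{eq-foster}, the vertices receive less than $2q$ on average. Every large vertex receives exactly $2q$, and the claim follows.
\end{proof}

In particular, in the situation of Lemma~\ref{lem-large} we always have
\begin{equation}\label{eq-chi}
\chi(v,u)\ge qR(u,v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Let $r=e^{0.16/a}$, let $\ell(d)=\min\{\max\{d,k\},4a\}-2q$, and let $h(d)=qr^{\ell(d)}$. Then $h(d)\ge h(k)=q/r$ for every $d$, so it is enough to show that there is no smallest counterexample for $h$.

We have $qr^j\le q+j/2$ for $0\le j\le 4a$. Indeed, the left side is convex in $j$, and $q(e^{0.64}-1)<2a$. For $d\ge k$, the left side of \eqref{eq-cond} equals $qr^j$ for some $j\le\min\{d+\delta-2q,\,4a\}$. Hence the inequality in \eqref{eq-cond} holds whenever $d\ge k$ and $d+\delta\ge2q$.

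Suppose that $G$ is a smallest counterexample, and let $v$ be a small vertex. The inequality just proved covers the case $d=k$, $\delta\ge1$. Thus the argument of Lemma~\ref{lem-large} shows that $w(uv)\le a$ for every neighbor $u$ of $v$. We claim that
\begin{equation}\label{eq-warm}
\chi(v,u)\ge r^{2(q-w)},\qquad\text{where }w=w(uv).
\end{equation}
If $\deg u+k-2w\le 4a$, which includes the case that $u$ is small, this follows from \eqref{eq-min} and \eqref{eq-chi}. Otherwise, let $d=\min\{\deg u,4a\}$. Then \eqref{eq-min} gives $qR(u,v)>r^{4a+1-d}$, and so
$$\chi(v,u)>2+\frac{0.32(4a+1-d)}{a}-\frac{2q}{d}.$$
The right side is concave in $d$. It is at least $1.48$ for $d=2q$, and at least $1.41$ for $d=4a$. As $r^{2(q-w)}\le e^{0.32}<1.38$, this proves \eqref{eq-warm}.

Therefore $\ch(v)-k$ is at least the sum of $w(r^{2(q-w)}-1)$ over the multiplicities $w$ at $v$. There are at least three terms, and each is at least $0.32\,w(q-w)/a\ge0.32$. If there are four or more terms, the sum exceeds $1$. If some multiplicity lies between $2$ and $a-1$, then $a\ge3$ and the sum is at least $0.64+0.64(a-1)/a>1$. In the remaining case the multiplicities are $a,a,1$, and the sum is at least $0.64+e^{0.32}-1>1$. Hence every small vertex has charge more than $k+1=2q$, contradicting Lemma~\ref{lem-large}.
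\end{proof}

\subsection{Introducing Theorem~\ref{thm-deg}}

From now on $k\ge13$, that is, $a\ge6$ and $q\ge7$. To reach the exact growth rate, we must give the small vertices weight $q$. Define $\psi$ on the integers by $\psi(j)=0$ for $j\le0$ and
$$\psi(j)-\psi(j-1)=\tfrac14\min\{j,4\}\qquad\text{for }j\ge1.$$
Thus $\psi(1)=\frac14$, $\psi(2)=\frac34$, and $\psi(j)=j-\frac32$ for $j\ge3$. Let
$$b(d)=\sqrt{q\bigl(q+\psi(d-2q)\bigr)}.$$

\begin{theorem}\label{thm-deg}
If $k\ge13$ is odd and $G$ is $k$-edge-connected, then
$$\tau(G)\ge\frac1q\prod_{v\in V(G)}b(\deg v).$$
\end{theorem}

The shape of $b$ can be explained as follows. For $d\ge2q$, a long cycle whose multiplicities alternate between $q$ and $d-q$ shows that no valid weight exceeds $\sqrt{q(d-q)}$. Our weight equals $q$ for $d\le2q$ and $\sqrt{q(d-q-3/2)}$ for $d\ge2q+3$, so it is close to this limit. We want $b$ to grow quickly, since this makes \eqref{eq-min} strong. On the other hand, contracting $q$ parallel edges between a small and a large vertex lowers the degree of the latter by one. The resulting loss of weight has to be paid for by the surplus of the large vertex, which is tiny when its degree is close to $2q$. This is why the first three increments of $\psi$ are reduced.

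\subsection{Implications of Theorem~\ref{thm-deg}}

Since $b\ge q$, Theorem~\ref{thm-deg} immediately gives
\begin{equation}\label{eq-basic}
\tau_k(n)\ge q^{n-1}.
\end{equation}
For Theorem~\ref{thm-mult} we need many places at which a contraction gains a constant factor. Call a vertex \emph{low} if its degree is at most $2q$, and \emph{high} otherwise. For a low vertex $v$, let
$$\rho'(v)=\rho(v)+\sum_{u\text{ high}}w(uv)R(u,v).$$
The following lemma is proved at the end of Section~\ref{sec-post}.

\begin{lemma}\label{lem-gain}
There exists $\varepsilon\in(0,1)$, depending only on $k$, such that the following holds. Let $G$ be a $k$-edge-connected graph with at least two vertices and with all multiplicities at most $a$. If $v$ is low and $\rho'(v)\le2+\varepsilon$, then
\begin{enumerate}
\item[(i)] $v$ has a high neighbor $u$ with $1/R(u,v)\ge(1+\varepsilon)q$, or
\item[(ii)] some set $X$ consisting of $v$ and one or two of its low neighbors satisfies $\sigma(X)\ge(1+\varepsilon)q^{|X|}/b(d(X))$.
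\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-mult}]
We may assume that $n\ge2$. Let $\varepsilon$ be as in Lemma~\ref{lem-gain}. If at least $\varepsilon n/4$ vertices are high, then we are done by Theorem~\ref{thm-deg}, since $b(2q+1)>q$. Otherwise, let $W$ be the set of low vertices $v$ with $\rho'(v)\le2+\varepsilon$. By \eqref{eq-foster}, the sum of $\rho'$ over the low vertices is less than $2n$. Hence
$$|W|\ge\Bigl(1-\frac{\varepsilon}{4}-\frac{2}{2+\varepsilon}\Bigr)n\ge\frac{\varepsilon n}{12}.$$

Suppose that $t\ge|W|/2$ vertices of $W$ satisfy (i), and choose a corresponding edge for each of them. These edges form a forest, and we contract them one by one. By Rayleigh's principle, each contraction divides $\tau$ by at least $(1+\varepsilon)q$. Applying \eqref{eq-basic} to the resulting graph gives $\tau(G)\ge(1+\varepsilon)^tq^{n-1}$.

Otherwise, at least $|W|/2$ vertices of $W$ satisfy (ii), and we choose a corresponding set for each of them. Every vertex lies in at most $2q+1$ of these sets. Thus we can find $t\ge|W|/(12q+6)$ pairwise disjoint ones, say $X_1,\ldots,X_t$. Let $G'=G/X_1/\cdots/X_t$. Each $\sigma(X_i)$ is a product of reciprocals of effective resistances, so it does not decrease when the other sets are contracted. Using Theorem~\ref{thm-deg} for $G'$, we obtain
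$$\tau(G)\ge\tau(G')\prod_{i=1}^t\sigma(X_i)\ge q^{n-1}\prod_{i=1}^t\frac{b(d(X_i))\,\sigma(X_i)}{q^{|X_i|}}\ge(1+\varepsilon)^tq^{n-1}.$$
In both cases $t/n$ is bounded below by a positive constant depending only on $k$, and the theorem follows.
\end{proof}

The factor $n$ in Theorem~\ref{thm-main} comes from the edges of high multiplicity.

\begin{lemma}\label{lem-flow}
If $G$ is $k$-edge-connected with $n\ge q$ vertices and $w(uv)\ge q$, then $1/R(u,v)\ge q(n+1)/n$.
\end{lemma}
\begin{proof}
If $w(uv)\ge q+1$, this follows from \eqref{eq-foster}. Suppose that $w(uv)=q$, and let $R=R(u,v)$. Send a unit current from $u$ to $v$, and order the vertices as $u=v_1,\ldots,v_n=v$ by non-increasing potential. Let $S_i=\{v_1,\ldots,v_i\}$, and let $p_i$ be the drop in potential from $v_i$ to $v_{i+1}$. The total current leaving $S_i$ is $1$. The edges joining $u$ and $v$ carry $qR$ of it, and every other edge leaving $S_i$ carries at least $p_i$. Hence $p_i(d(S_i)-q)\le1-qR$.

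We have $d(S_i)\ge k$ for $1\le i<n$. Equality holds at most once, since $d(S_i)=d(S_j)=k$ with $i<j$ would imply $d(S_j\setminus S_i)\le2(k-q)<k$. Therefore
$$R=\sum_{i=1}^{n-1}p_i\le(1-qR)\Bigl(\frac{n-2}{q}+\frac1a\Bigr)\le(1-qR)\frac nq,$$
which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The cycle with all multiplicities $q$ gives the upper bound, and we already have \eqref{eq-basic}. Let $G$ be $k$-edge-connected with $n$ vertices. Repeatedly contract a pair of vertices joined by at least $q$ edges, until we reach a graph $G^*$ with no such pair. Let $m$ be the number of vertices of $G^*$. A step applied to a graph with $p$ vertices divides $\tau$ by at least $q$, and if $p\ge q$, then by at least $q(p+1)/p$, by Lemma~\ref{lem-flow}. The product of these factors telescopes, and Theorem~\ref{thm-mult} gives
$$\tau(G)\ge\frac{n}{m+q}\,q^{n-m}\,\tau(G^*)\ge\frac{(1+\eta_k/q)^{m-1}}{m+q}\cdot nq^{n-1}.$$
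The last fraction has a positive infimum over $m\ge1$.
\end{proof}

\section{Proof of Theorem~\ref{thm-deg}}\label{sec-proof}

We begin by stating four numerical lemmas, which are proved in Section~\ref{sec-post}. For $1\le w\le a$, let
$$g(w)=\frac{b(2k-2w)}{q}=\sqrt{1+\frac{\psi(2a-2w)}{q}},$$
and note that $1\le g(w)<2$.

\begin{lemma}\label{lem-b}
The function $b$ is non-decreasing and satisfies \eqref{eq-cond}. Furthermore,
\begin{align}
\frac{2b(d+k-2w)}{b(d)}-\frac{2q}{d}&\ge g(w)&&\text{for $d\ge2q$ and $1\le w\le a$,}\label{eq-b1}\\
\frac{2b(d+1)}{b(d)}-\frac{2q}{d}&\ge1+\frac{0.7}{a}&&\text{for $d\ge2q+1$.}\label{eq-b2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem-parts}
We have $g(1)>1.48$. If $w_1,\ldots,w_m\in\{1,\ldots,a\}$ have sum $k$ and are not $a,a,1$ in some order, then $\sum_{i=1}^mw_ig(w_i)>2q$.
\end{lemma}

\begin{lemma}\label{lem-heavy}
Let $w$ and $d$ be integers with $q\le w\le k$ and $d\ge2w$, and let $P$ be a real number with $\frac{w\,b(d+k-2w)}{q\,b(d)}<P\le1$. Then $w<k$ and
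$$(1-P)\Bigl(1+\frac{k}{k-w}\Bigr)\le1-\frac{2w}{d}.$$
\end{lemma}

For real numbers $c,y,z\ge0$, let
\begin{equation}\label{eq-STM}
\begin{aligned}
s&=y+z,& T&=a^2+kA+aqs+2ac,\\
A&=cs+yz,\qquad& M&=a+c+as+\min\{y,z\}+A.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-three}
Suppose that $T\le qM$. Suppose also that either $T\le(q^2-q/9)(1+s)$, or $c\ge1$ and $T\le q^2(1+s)$. Then $kA<a^2$.
\end{lemma}

The first three lemmas, together with \eqref{eq-min} for pairs, will handle most small vertices. In two situations we also need to know how the resistances at a vertex depend on each other.

\begin{lemma}\label{lem-kirch}
Let $v$ be a vertex of degree $k$ in a connected graph, and let $u$ be a neighbor of $v$ with $w=w(uv)<k$. If $P=wR(u,v)$, then
$$\rho(v)\ge2-\frac{k(1-P)}{k-w}.$$
\end{lemma}
\begin{proof}
Let $\Gamma$ be the inverse of the matrix obtained from the Laplacian by deleting the row and column of $v$. It is positive definite, and $\Gamma(x,x)=R(x,v)$. For edges $e$ and $f$ incident with $v$, with other ends $x$ and $x'$, put $Y(e,f)=\Gamma(x,x')$. Then $Y$ is a positive semidefinite $k\times k$ matrix with trace $\rho(v)$. The reduced Laplacian maps the all-one vector to $(w(xv))_x$, and hence $Y\mathbf 1=\mathbf 1$.

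Let $\mathbf f$ be the indicator vector of the edges joining $u$ and $v$, minus $(w/k)\mathbf 1$. Then $\mathbf f$ is orthogonal to $\mathbf 1$, and we have $\mathbf f^{\mathsf T}\mathbf f=w-w^2/k$ and $\mathbf f^{\mathsf T}Y\mathbf f=wP-w^2/k$. The trace of $Y$ is at least the sum of the Rayleigh quotients of $\mathbf 1$ and $\mathbf f$, which is $1+(kP-w)/(k-w)$.
\end{proof}

\begin{lemma}\label{lem-star}
Let $v$ be a vertex of a connected graph with exactly three neighbors $u_1,u_2,u_3$, joined to $v$ by $a$, $a$ and $1$ edges, respectively. Then there exist real numbers $c,y,z$ between $0$ and $\max\{\deg u_1,\deg u_2\}$ such that $c\ge w(u_1u_2)$ and, in the notation of \eqref{eq-STM},
$$\rho(v)=2+\frac{a^2-kA}{T},\qquad\max_{i\in\{1,2\}}\sigma(\{v,u_i\})=\frac TM,\qquad\sigma(\{v,u_1,u_2\})=\frac{T}{1+s}.$$
\end{lemma}
\begin{proof}
The Schur complement of the Laplacian onto $S=\{v,u_1,u_2,u_3\}$ is the Laplacian of a weighted graph $N$ on $S$. The value $\sigma(X)$ for $X\subseteq S$ is the same in $N$ as in the original graph, where spanning trees of $N$ are counted with the product of their edge weights. The weights at $v$ are still $a,a,1$, because $v$ has no neighbor outside $S$. Let $c$, $y$ and $z$ be the weights of $u_1u_2$, $u_1u_3$ and $u_2u_3$. Taking the Schur complement does not decrease the weight of an edge and does not increase the weighted degree of a vertex. This gives the stated bounds on $c$, $y$ and $z$.

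The spanning trees of $N$ in which $v$ has degree one, two and three have total weights $kA$, $aqs+2ac$ and $a^2$, respectively. Hence $\tau(N)=T$, and the formula for $\rho(v)$ follows. Next,
$$\tau(N/\{v,u_1\})=(a+c)(1+y)+z(a+c+1+y)=a+c+as+z+A,$$
and symmetrically $\tau(N/\{v,u_2\})=a+c+as+y+A$. Finally, we have $\tau(N/\{v,u_1,u_2\})=1+s$.
\end{proof}

In the setting of Lemma~\ref{lem-star}, suppose that $u_1$ and $u_2$ have degree at least $k$, and let $X=\{v,u_1,u_2\}$. If $u_1$ and $u_2$ are adjacent, then $c\ge1$. Otherwise $d(X)\ge3k-4a=2q+1$. Since $(1-\frac1{9q})^2(1+\frac1{4q})\ge1$, it follows that
\begin{equation}\label{eq-triple}
\frac{q^3}{b(d(X))}\le q^2-\frac q9,\qquad\text{or}\qquad c\ge1\ \text{ and }\ \frac{q^3}{b(d(X))}\le q^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-deg}]
Suppose that $G$ is a smallest counterexample for $b$. By Lemmas~\ref{lem-large} and~\ref{lem-b}, it has a small vertex $v$ with $\ch(v)<2q$. For a neighbor $u$ of $v$ with $d=\deg u$ and $w=w(uv)$, inequality \eqref{eq-min} reads
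\begin{equation}\label{eq-pair}
qR(u,v)>\frac{b(d+k-2w)}{b(d)}.
\end{equation}

Assume first that $w\ge q$ for some neighbor $u$, and let $P=wR(u,v)\le1$. If $u$ were small, then \eqref{eq-pair} would give $P>1$. So $u$ is large, and $d\ge2w$ by Lemma~\ref{lem-large}. In view of \eqref{eq-pair}, Lemma~\ref{lem-heavy} applies. Using \eqref{eq-chi} for the other neighbors of $v$, and then Lemmas~\ref{lem-kirch} and~\ref{lem-heavy}, we get
$$\frac{\ch(v)}{q}\ge\rho(v)+P-\frac{2w}{d}\ge2-(1-P)\Bigl(1+\frac{k}{k-w}\Bigr)+1-\frac{2w}{d}\ge2,$$
a contradiction.

Hence all multiplicities at $v$ are at most $a$. Every neighbor $u$ now satisfies $\chi(v,u)\ge g(w(uv))$. For small $u$ this is \eqref{eq-pair}, and for large $u$ it follows from \eqref{eq-pair} and \eqref{eq-b1}. By Lemma~\ref{lem-parts}, the vertex $v$ has exactly three neighbors $u_1,u_2,u_3$, joined to it by $a$, $a$ and $1$ edges.

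If $u_1$ or $u_2$ has degree at least $2q+1$, then \eqref{eq-pair} and \eqref{eq-b2} give
$$\ch(v)\ge(a+0.7)+a+g(1)>2a+2=2q,$$
again a contradiction. Thus $v$, $u_1$ and $u_2$ all have weight $q$. Let $c,y,z$ be given by Lemma~\ref{lem-star}. Applying \eqref{eq-min} to $\{v,u_1\}$ and $\{v,u_2\}$ yields $T<qM$. Applying it to $\{v,u_1,u_2\}$ and using \eqref{eq-triple} yields the other hypothesis of Lemma~\ref{lem-three}. Therefore $kA<a^2$, and so $\rho(v)>2$. By \eqref{eq-chi}, we have $\ch(v)\ge q\rho(v)>2q$. This final contradiction proves the theorem.
\end{proof}

\section{Postponed proofs}\label{sec-post}

Recall that $a\ge6$ and $q\ge7$. The increments of $\psi$ are non-decreasing and lie in $[0,1]$. In particular, $\psi(j)\le j$ for $j\ge0$.

\begin{proof}[Proof of Lemma~\ref{lem-b}]
Clearly $b$ is non-decreasing. We have $b(d)^2\le q(d-q)$ for $d\ge2q$, and $b(d')^2/b(d'-\delta)^2\le1+\delta/q$. Hence the left side of \eqref{eq-cond} is at most $\sqrt{(d-q)(q+\delta)}\le(d+\delta)/2$.

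For \eqref{eq-b1}, write $d=2q+j$, $\theta=q/(q+j)$ and $g=g(w)$. Since the increments of $\psi$ are non-decreasing, $\psi(j+k-2w)-\psi(j)\ge\psi(2a-2w)$. Thus
$$\frac{b(d+k-2w)}{b(d)}\ge\sqrt{1+\theta(g^2-1)}\ge1+\theta(g-1),$$
by the concavity of the square root. As $2q/d=2\theta/(1+\theta)$, the left side of \eqref{eq-b1} exceeds $g$ by at least
$$\frac{1-\theta}{1+\theta}-(1-2\theta)(g-1).$$
This is non-negative, because $0\le g-1\le1$ and $(1-\theta)/(1+\theta)\ge\max\{0,1-2\theta\}$.

For $d\ge2q+2$, the left side of \eqref{eq-b2} is at least $1+1/(q+1)$, and $a/(q+1)\ge3/4$. For $d=2q+1$, we have
$$\frac{b(d+1)^2}{b(d)^2}=1+\frac{1}{2q+1/2}\ge\Bigl(1+\frac1{5q}\Bigr)^2,$$
and it remains to note that $\frac{2a}{5q}+\frac{a}{2q+1}\ge\frac{12}{35}+\frac25>0.7$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-parts}]
Let $f(w)=w(g(w)-1)\ge0$. We need to prove that $\sum_if(w_i)>1$. From $g(1)^2=3-5.5/q$ and $g(2)^2=3-7.5/q$, we get
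$$f(1)>0.48\qquad\text{and}\qquad f(2)>0.77.$$
Next, $g(a-1)<1.06$ and $g(a-2)<1.17$. Writing $g-1=(g^2-1)/(g+1)$, we get
$$f(a-1)>\frac57\cdot\frac{0.75}{2.06}>0.26\qquad\text{and}\qquad f(a-2)>\frac47\cdot\frac{2.5}{2.17}>0.65.$$
For $w\le a-2$ we have $g(w)=\sqrt{1+(2a-2w-3/2)/q}$, which is concave and decreasing as a function of a real variable. Hence $f$ is concave on $[2,a-2]$, and so $f>0.65$ on this interval.

By assumption, at most one of the $w_i$ equals $a$. Suppose that exactly one does, so that the others have sum $a+1$. If one of them is $a-1$, then the rest have sum $2$, and $\sum_if(w_i)>0.26+0.77$. If not, then they are all at most $a-2$. In this case either there are two of them, both at least $3$, or there are at least three. Accordingly, $\sum_if(w_i)$ exceeds $2\cdot0.65$ or $3\cdot0.48$.

Finally, suppose that no $w_i$ equals $a$, so that $m\ge3$. If $m\ge4$, then $\sum_if(w_i)>4\cdot0.26$. If $m=3$, then every $w_i$ is at least $3$, and they are not all equal to $a-1$ since $a\ne4$. Thus $\sum_if(w_i)>2\cdot0.26+0.65$.
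\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-heavy}]
Write $w=q+i$ and $d=2w+l$, and let $m=\min\{l,4\}$. Then $d-2q=l+2i$ and $(d+k-2w)-2q=l-1$. Since $\psi(l+2i)-\psi(l-1)\le m/4+2i$, we have
$$1\le\frac1{P^2}<\frac{q^2}{w^2}\Bigl(1+\frac{m/4+2i}{q}\Bigr)=1+\frac{mq/4-i^2}{w^2}.$$
It follows that $m\ge1$ and $i^2<q$. In particular, $k-w=a-i>0$. Let
$$\zeta=\frac{q-i^2}{w^2},\qquad\xi=\frac{m\zeta}{4},\qquad\Lambda=1+\frac{k}{k-w}=\frac{3a+1-i}{a-i}.$$
As $m\le4$, we have $1/P<\sqrt{1+\xi}\le1+\xi/2$, and so $1-P<\xi/(2+\xi)$. Also, $1-2w/d=l/(2w+l)\ge m/(2w+m)$. It therefore suffices to show that $\xi\Lambda(2w+m)\le m(2+\xi)$, or equivalently that
$$\zeta\bigl(\Lambda(2w+m)-m\bigr)\le8.$$
The left side increases with $m$, so we may take $m=4$.

If $i=0$, then $\zeta=1/q$ and $\Lambda=3+1/a\le19/6$, and the left side is at most $\frac{19}{3}+\frac{26}{3q}<8$. If $i\ge1$, then $(q-i^2)/(a-i)\le a/(a-1)\le6/5$, and thus $\zeta\Lambda\le3.6\,a/w^2$. Since $a\le w-2$ in this case, the left side is at most $7.2(w-2)(w+2)/w^2<8$.
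\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-three}]
Suppose that $kA\ge a^2$. By symmetry, we may assume that $y\le z$. The inequality $T\le qM$ simplifies to
$$aA+(a-1)c\le a+qy.$$
This gives
$$y\ge\frac aq\Bigl(\frac{a^2}{k}-1\Bigr)\ge\frac67\cdot\frac{23}{13}>\frac32.$$
Since $A\ge yz$, it also gives $z\le\frac1y+\frac qa<\frac23+\frac76$. Hence $s\le2z<11/3$.

On the other hand, $T\ge2a^2+aqs+2ac$. If $T\le(q^2-q/9)(1+s)$, then $\frac89qs\ge2a^2-q^2=q^2-4q+2$, and so
$$s\ge\frac98\Bigl(q-4+\frac2q\Bigr)\ge\frac98\cdot\frac{23}{7}>\frac{11}{3}.$$
If $c\ge1$ and $T\le q^2(1+s)$, then $qs\ge2a^2+2a-q^2=q(q-2)$, and so $s\ge5$. Both cases are impossible.
\end{proof}

It remains to prove Lemma~\ref{lem-gain}, for which we use that the conclusions of Lemmas~\ref{lem-parts} and~\ref{lem-three} are strict.

\begin{proof}[Proof of Lemma~\ref{lem-gain}]
Suppose that $v$ satisfies neither (i) nor (ii). We derive a contradiction, provided that $\varepsilon$ is small enough in terms of $k$. In the sum $(1+\varepsilon)q\rho'(v)$, each edge from $v$ to a high vertex contributes more than $2$, since (i) fails. Each edge from $v$ to a low vertex $u$ contributes more than $b(\deg v+k-2w(uv))/q$, since (ii) fails for $\{u,v\}$. The whole sum is at most $(1+\varepsilon)(2+\varepsilon)q$, which tends to $2q$ as $\varepsilon\to0$.

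If $\deg v=2q$, then each of the $2q$ edges at $v$ contributes more than $b(2q+1)/q>1$. This is impossible for small $\varepsilon$. Hence $\deg v=k$, and each edge from $v$ to a vertex $u$ contributes more than $g(w(uv))$. Lemma~\ref{lem-parts} concerns only finitely many sequences. So for small $\varepsilon$, the vertex $v$ has exactly three neighbors $u_1,u_2,u_3$, joined to it by $a$, $a$ and $1$ edges. If $u_1$ or $u_2$ were high, then the sum would exceed $3a+1>2q$, which is also impossible for small $\varepsilon$. Thus both are low.

Lemma~\ref{lem-star} now gives a point $(c,y,z)\in[0,2q]^3$ with
$$\frac{a^2-kA}{T}\le\varepsilon.$$
Since (ii) fails for $\{v,u_1\}$, $\{v,u_2\}$ and $\{v,u_1,u_2\}$, it follows from \eqref{eq-triple} that this point satisfies the hypotheses of Lemma~\ref{lem-three} with each upper bound on $T$ multiplied by $1+\varepsilon$. Suppose that such points existed for arbitrarily small $\varepsilon$. By compactness, there would then be a point satisfying the hypotheses of Lemma~\ref{lem-three} together with $kA\ge a^2$, contrary to that lemma.
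\end{proof}

\begin{thebibliography}{9}

\bibitem{Alon}
N.~Alon, The number of spanning trees in regular graphs, \emph{Random Structures Algorithms} 1 (1990), 175--181.

\bibitem{DMNNP}
Z.~Dvo\v{r}\'ak, N.~Morrison, J.~A.~Noel, S.~Norin and L.~Postle, Bounding the number of cycles in a graph in terms of its degree sequence, arXiv:1907.12091 (2019).

\bibitem{Foster}
R.~M.~Foster, The average impedance of an electrical network, in \emph{Contributions to Applied Mechanics (Reissner Anniversary Volume)}, Edwards, 1949, 333--340.

\bibitem{Kos}
A.~V.~Kostochka, The number of spanning trees in graphs with a given degree sequence, \emph{Random Structures Algorithms} 6 (1995), 269--274.

\bibitem{LP}
R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{OT}
S.~Ok and C.~Thomassen, On the minimum number of spanning trees in $k$-edge-connected graphs, \emph{J. Graph Theory} 84 (2017), 286--296.

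\bibitem{PSY}
J.~Pek\'arek, J.-S.~Sereni and Z.~B.~Yilma, The minimum number of spanning trees in regular multigraphs, \emph{Electron. J. Combin.} 29 (2022).

\bibitem{SY}
J.-S.~Sereni and Z.~B.~Yilma, The number of spanning trees in 4-regular simple graphs, \emph{Electron. J. Combin.} 31(4) (2024), P4.50.

\end{thebibliography}

\end{document}
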